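\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}
\title{Minimum photon scattering for single-site-resolved imaging of atoms in a triangular optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how few photons must be scattered to read every site of a triangular optical lattice, in a model of independent, weakly coupled atoms.
When the pupil covers the Brillouin zone, the minimum per site over all multi-pass, entangled and adaptive protocols scales as $\eta^m$.
Here $\eta$ is the zero-point width of an atom in lattice units, and $m$ is the least degree of an algebraic curve through all reciprocal lattice points in some translate of the pupil.
A passive cavity attains this limit, including its prefactor for dilute holes and small error.
For the $^{87}$Rb lattice and the design aperture of Yamamoto \etal, who measured a fidelity of 96.3\% with about 3900 scattered photons per atom, an ideal cavity gives a readout fidelity above 99.99\% at any filling with at most five.
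At a numerical aperture of 0.74, 0.73 photons per atom suffice.
All results are analytical.
\end{abstract}

\noindent{\it Keywords}: cold atoms, triangular lattice, quantum gas microscope, interaction-free measurement, optical cavity

\section{Introduction}
Antiferromagnets on a triangular lattice are a standard setting for geometrical frustration and for the search for spin liquids~\cite{Balents}.
Quantum gas microscopes can probe such systems through observables that involve many sites at once~\cite{Gross}.
These observables are demanding, because an error on any one site can spoil them.

Yamamoto \etal~\cite{Yamamoto} resolved single $^{87}$Rb atoms in a triangular lattice with a fidelity of $(96.3\pm1.3)$\% at a filling of 0.10.
Each atom scattered photons at 7.8~kHz for 0.5~s, and the main error was hopping during the exposure.
A fidelity of 98\% has since been obtained with $^6$Li in this geometry~\cite{Yang}, and reconstruction algorithms have improved~\cite{Impertro,Cheneau}.
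With the atoms moved several micrometres apart, a few hundred scattered photons give 99.4\%~\cite{Su}.
Cavities collect the light of tweezer arrays more efficiently~\cite{Shaw} and have reached 99.9\%~\cite{Purcell}.
All these methods recognise an atom by its fluorescence, and therefore need at least about one scattered photon per atom, however good the optics.

Interaction-free measurement~\cite{Elitzur,Kwiat} avoids this requirement.
An atom can block a cavity while hardly being excited~\cite{Karlsson}, and Volz \etal~\cite{Volz} read a single atom in this way with an error below 10\% and fewer than 0.2 scattered photons.
The idea has been extended to images~\cite{White,Palici}, and bounds on absorption are known for a single object or for separately addressable pixels~\cite{Massar,Wildfeuer}.
For such pixels, each either absorbing or empty, lossless optics can make the absorption arbitrarily small.
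The sites of an optical lattice are not separately addressable.
A diffraction-limited probe of an empty site also reaches the neighbouring atoms, and zero-point motion keeps them from hiding in its nodes.
To our knowledge, the limit set by this effect has not been determined.

In this paper, we derive that limit and give a protocol that reaches it.
We combine cavity blockade with a mode that vanishes on all other sites to the highest order that the aperture permits.
We then prove a matching lower bound, using the overlap argument of Massar \etal~\cite{Massar}, the counting method of Ambainis~\cite{Ambainis}, and a sampling inequality for a lattice with holes.
Interaction-free measurement was related to quantum query complexity by Lin and Lin~\cite{Lin}.
Our statements concern the model defined below; we report no experiment or simulation.

\section{Setup and imaging model}
We begin with the geometry.
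Let $\Lambda$ be the triangular lattice, with sites $r_j$, and let $\Lambda^*$ be its reciprocal lattice.
Wavevectors are measured in units of the distance $K$ from the centre of the Brillouin zone to a corner, and lengths in units of $1/K$.
The spacing of $\Lambda^*$ is then $\sqrt3$.
For three coplanar lattice beams of wavelength $\lambda_L$, we have $K=2\pi/\lambda_L$.
A probe mode of wavelength $\lambda$ is a square-integrable scalar field $f(r)$ with wavevectors in the pupil $|k|\le Q$, where $Q=\mathrm{NA}\,\lambda_L/\lambda$ and NA is the numerical aperture.

Each site is empty or holds one atom, whose density $\rho$ is a Gaussian of standard deviation $\eta$ along each axis.
We write $T$ for the set of holes and $O=\Lambda\setminus T$ for the occupied sites.
In suitable units of time, atom $j$ scatters photons out of the mode $f$ at the rate
\begin{equation}
A_j[f]=\int\rho(r-r_j)\,|f(r)|^2\,\rmd^2r .
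\end{equation}
A set used as a subscript indicates a sum over its sites, and a hat indicates the second-quantised operator.
The light obeys the Lindblad equation for linear loss with these rates, with a separate vacuum reservoir for each atom.
It also experiences the dispersive Hamiltonian $\Delta\hat A_O/2$, where $\Delta$ is the detuning in units of half the atomic linewidth.
We put $w=(1+\Delta^2)^{1/2}$.

This model describes unsaturated atoms when the light evolves slowly compared with the trap period.
It neglects reabsorption and dipole--dipole coupling.
It also assumes that an atom returns to its initial state after scattering; any photons needed for recooling are not counted.

The unknown occupations lie in a window of $M$ sites, surrounded by occupied sites.
The surroundings are needed only for the lower bound.
Without them, a band-limited field of unlimited power could take any shape on the cloud, and the aperture would play no role.

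A protocol alternates exposures with arbitrary $T$-independent operations on the light and on ancillas, at finite mean photon number.
This includes multiple passes, cavities, entangled light and feedback.
The protocol may also measure the scattered photons.
For every $T$, it must give the occupation of each site with error probability at most $\varepsilon\in(0,1/2)$.
Its dose is the mean total number of scattered photons divided by $M$, maximised over all $T$ with $|T|\le pM$.
The choice $p=1$ allows any filling.
Let $D$ be the infimum of the dose over all protocols, as $M\to\infty$.
Our bounds hold for both the upper and the lower limit.

To state the result, we define
\begin{equation}
Z(q)=\{k\in q+\Lambda^*:\ |k|\le Q\}.
\end{equation}
Let $m$ be the least degree of a nonzero real polynomial that vanishes on $Z(q)$ for some $q$.
Thus $m=0$ exactly when some $Z(q)$ is empty, that is, when $Q<1$.
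Suppose that $m\ge1$.
We shall prove that, for fixed $p\in(0,1]$ and $\varepsilon$,
\begin{equation}
wD\le[4+o(1)]\sqrt{cp}\;\eta^m\qquad(\eta\to0),
\label{eq:upper}
\end{equation}
where $c=c(Q)>0$ is given by \eref{eq:c}.
Conversely, for every $\delta>0$ and all sufficiently small $p$ and $\eta$,
\begin{equation}
wD\ge(4-\delta)\,\theta\sqrt{cp}\;\eta^m,\qquad \theta=1-2\sqrt{\varepsilon(1-\varepsilon)}.
\label{eq:lower}
\end{equation}
Since $D$ cannot decrease with $p$, it has the exact order $\eta^m/w$ for every fixed $p$, including $p=1$.
The prefactors agree as $p$ and $\varepsilon$ tend to zero.
For $m=0$, we show that $wD$ stays bounded away from zero as $\eta\to0$.

\section{Imaging by cavity blockade}
\label{sec:cavity}
We read the sites one at a time with translates of a single mode $f$.
Its leakage is
\begin{equation}
\ell=A_{\Lambda\setminus\{0\}}[f]\,/\,A_0[f],
\end{equation}
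which we assume to be less than one.
We choose the unit of time so that $A_0[f]=1$.
The total loss rate $a$ of the mode then satisfies $a\ge1$ if the probed site is occupied and $a\le\ell$ if it is empty, whatever the other sites contain.

Let $f$ be the only resonant mode of a lossless cavity with two equal mirrors and linewidth $\kappa=wy$.
For a narrow-band photon, the transmission and reflection amplitudes are, up to phases,
\[
\frac{\kappa}{\kappa+(1+\rmi\Delta)a}\qquad\mbox{and}\qquad\frac{(1+\rmi\Delta)a}{\kappa+(1+\rmi\Delta)a}.
\]
The probabilities of transmission, reflection and scattering are therefore in the ratio $y^2:a^2:2ay/w$.
This idealisation is approached by admissible protocols as the other modes are detuned and the photon is lengthened.
We send single photons until one of two ideal output detectors clicks.
For each click,
\begin{equation}
\frac{\Pr(\mbox{reflection})}{\Pr(\mbox{transmission})}=\frac{a^2}{y^2},\qquad
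\mbox{mean number scattered}=\frac1w\,\frac{2ay}{a^2+y^2}.
\label{eq:click}
\end{equation}

The clicks feed a sequential test~\cite{Wald}.
A counter $x$ starts at zero, rises by one for a reflection, and falls by one for a transmission.
We report an atom when $x=N$ and a hole when $x=-N$.
Suppose that the odds of a step in the wrong direction never exceed $\gamma<1$.
Then $\gamma^{x}$ is a supermartingale for an atom, and $\gamma^{-x}$ is one for a hole, so the error is at most $\gamma^N$.
The drift is at least $(1-\gamma)/(1+\gamma)$, so the mean number of clicks is at most $N(1+\gamma)/(1-\gamma)$.

The simplest choice is $y=\sqrt\ell$ throughout, for which $\gamma=\ell$.
Each click then costs at most $2\sqrt\ell/[w(1+\ell)]$ photons.
For every site and every configuration,
\begin{equation}
\mbox{error}\le\ell^N,\qquad \mbox{mean number scattered}\le\frac{2N\sqrt\ell}{w(1-\ell)}.
\label{eq:simple}
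\end{equation}
This also bounds the number per atom in a finite cloud.
By translation invariance, the sum of $a$ over all probed empty sites is at most $\ell$ times the atom number.
A click at such a site costs at most $2a/(w\sqrt\ell)$.
Hence the total scattering per atom is at most $2+\ell$ times the bound in \eref{eq:simple}, at any filling.

Adjusting the linewidth removes $N$ from the leading term.
Take $y=y_0$ at $x=0$, $y=2\ell$ at $x>0$, and $y=1/2$ at $x<0$, where $2\ell\le y_0\le1/2$.
Now $\gamma=1/4$, so the error is at most $4^{-N}$ and the mean number of clicks is at most $5N/3$.

Consider an occupied site, and count costs in units of $1/w$.
For $x\ge0$ the odds of a wrong step are at most $y_0^2$.
The counter therefore moves from 0 to 1 with probability at least $1/(1+y_0^2)$, and returns from there with probability at most $y_0^2$.
On average it visits zero at most $(1+y_0^2)/(1-y_0^2)$ times, at a cost of at most $2y_0$ each.
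It makes at most $y_0^2/(1-y_0^2)$ negative excursions, each lasting at most $5/3$ clicks of cost at most one.
A click at $x>0$ costs at most $4\ell$.
The total is at most
\[
\frac{2y_0(1+y_0^2)+\frac53y_0^2}{1-y_0^2}+\frac{20}{3}N\ell\le2y_0+5y_0^2+7N\ell .
\]
For an empty site, the same argument applies with $x$ reversed and $y_0$ replaced by $\ell/y_0$.
If $4\ell\le p\le1$, we may take $y_0=\sqrt{p\ell}$.
Summing over at most $M$ atoms and $pM$ holes gives
\begin{equation}
wD\le4\sqrt{p\ell}+(10+7N)\,\ell,\qquad N=\lfloor\log_4(1/\varepsilon)\rfloor+1 .
\label{eq:adaptive}
\end{equation}

\section{Optimisation of the cavity mode}
\label{sec:mode}
It remains to make the leakage small.
Let $g=\rho*f$.
This convolution is invertible on the space of probe modes.
For a multi-index $\alpha$, put $g_\alpha=(-\rmi\nabla)^\alpha g$.
We expand $f(r_j+u)$ in the Hermite polynomials orthonormal for $\rho(u)$.
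Integration by parts shows that the coefficients have moduli $\eta^{|\alpha|}|g_\alpha(r_j)|/\sqrt{\alpha!}$.
For any set $Y$ of sites, we thus have the exact formula
\begin{equation}
A_Y[f]=\sum_{n\ge0}\eta^{2n}S_n(Y),\qquad
S_n(Y)=\sum_{j\in Y}\sum_{|\alpha|=n}\frac{|g_\alpha(r_j)|^2}{\alpha!}.
\label{eq:hermite}
\end{equation}
Let $\langle\cdot\rangle$ denote the average over $q$ in the Brillouin zone, and write $g(r)=\langle\sum_{k\in Z(q)}b_k\rme^{\rmi k\cdot r}\rangle$.
Then
\begin{equation}
F_\alpha(q):=\sum_jg_\alpha(r_j)\,\rme^{-\rmi q\cdot r_j}=\sum_{k\in Z(q)}k^\alpha b_k .
\label{eq:bloch}
\end{equation}
Parseval's identity, the triangle inequality and $\sum_{|\alpha|=n}k^{2\alpha}/\alpha!=|k|^{2n}/n!$ give
\begin{equation}
S_n(\Lambda)\le\frac{Q^{2n}}{n!}\Big\langle\Big(\sum_{k\in Z(q)}|b_k|\Big)^2\Big\rangle .
\label{eq:tail}
\end{equation}

By \eref{eq:bloch}, the vector $F(q)=(F_\alpha(q))_{|\alpha|\le m}$ lies in the space $V(q)$ spanned by the vectors $(k^\alpha)_{|\alpha|\le m}$ with $k\in Z(q)$.
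For $L>0$ and a vector $J$ with the same indices, define
\begin{equation}
\fl
\|J\|_L^2=\sum_{|\alpha|=m}\frac{|J_\alpha|^2}{\alpha!}+L\sum_{|\alpha|<m}\frac{|J_\alpha|^2}{\alpha!},\qquad
W_L(q;J)=\min_{F\in V(q)}\|F-J\|_L^2 .
\end{equation}
No nonzero polynomial of degree below $m$ vanishes on $Z(q)$.
The components of $F\in V(q)$ with $|\alpha|<m$ can therefore be prescribed freely.
As $L\to\infty$, $W_L$ increases to a finite quadratic form $W$, the minimum under the constraint $F_\alpha=J_\alpha$ for $|\alpha|<m$.

The circles $|q+G|=Q$, $G\in\Lambda^*$, cut the zone into finitely many cells.
On each cell, $Z(q)$ is a translate of a fixed set.
Translation does not change the ranks of the matrices $(k^\alpha)_{|\alpha|\le m}$ and $(k^\alpha)_{|\alpha|<m}$ built from that set, even on the closure of the cell.
Hence $W_L$, $W$, and the minimising amplitudes $b_k$ of least norm are bounded and continuous on each cell.
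We set $\overline W(J)=\langle W(q;J)\rangle$ and
\begin{equation}
c=\min\{\overline W(J):\ J_0=1\}.
\label{eq:c}
\end{equation}

Choose a minimiser $J$ in \eref{eq:c}, and let the $b_k$ attain $W(q;J)$ for each $q$.
The resulting field has $g(0)=1$, so $A_0\ge1$.
At all other sites its derivatives of order below $m$ vanish.
Those of order $m$ are Fourier coefficients of $F-J$, so $S_m(\Lambda\setminus\{0\})\le c$.
Equations \eref{eq:hermite} and \eref{eq:tail} now yield
\begin{equation}
\ell\le c\,\eta^{2m}+O(\eta^{2m+2}).
\end{equation}
Together with \eref{eq:adaptive}, this proves \eref{eq:upper}, once we know that $c>0$.

For this purpose, and for later use, we examine the null space $\mathcal N$ of $\overline W$.
It consists of the vectors that lie in $V(q)$ for almost every $q$, and is also the null space of each $\langle W_L\rangle$.
Regard $J\in\mathcal N$ as the linear functional $k^\alpha\mapsto J_\alpha$ on polynomials.
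Let $P$ be a real polynomial of degree $m$ that vanishes on $Z(q_0)$.
Since the pupil is closed, $Z(q)\subset Z(q_0)+q-q_0$ for all $q$ near $q_0$.
Thus $J$ annihilates $P(k-q+q_0)$ for almost all such $q$, and hence identically in $q$.
Differentiating in $q$, we see that $J$ annihilates every derivative of $P$.

One of these derivatives is a nonzero constant, so $J_0=0$.
If $m\ge1$, another has degree one.
Rotating $q_0$ and $P$ by $60^\circ$ gives a second polynomial of degree one with an independent gradient, so $J_\alpha=0$ also for $|\alpha|=1$.
Because $\overline W$ is positive definite modulo $\mathcal N$, we conclude that $c>0$ and that, for all $J$,
\begin{equation}
c\,|J_0|^2\le\overline W(J),\qquad \sum_{|\alpha|=1}|J_\alpha|^2\le C\,\overline W(J),
\label{eq:coercive}
\end{equation}
where the second inequality applies for $m\ge1$.
Here and below, $C$ denotes constants that depend only on $Q$ and on the tolerance $\delta$.

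The first values of the exponent are
\begin{equation}
m=1\quad\mbox{for }1\le Q<\sqrt3,\qquad m=2\quad\mbox{for }\sqrt3\le Q<7/3 .
\end{equation}
Indeed, a disc of radius $Q<\sqrt3$ centred on a point of $\Lambda^*$ contains no other point.
For $Q\ge\sqrt3$, every disc contains the three vertices of the elementary triangle in which its centre lies.
Finally, the circle through the reciprocal points $(\pm\sqrt3/2,0)$ and $(0,9/2)$ has radius $7/3$, and the points strictly inside it lie on two lines.
For $m=1$, inversion symmetry and convexity allow us to take $J=(1,0,0)$ in \eref{eq:c}.
Then $c$ is the mean squared distance from the origin to the affine hull of $Z(q)$.
In particular, $c\le\langle|q|^2\rangle=5/12$.

\section{Lower bound for arbitrary protocols}
We now show that light cannot be concentrated on isolated holes with less leakage, and that a protocol cannot find the holes without illuminating them.

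First, we prove a sampling inequality by a minorant argument of Ingham's type~\cite{Ingham}.
Fix $\delta\in(0,1)$, and regard all quadratic forms as forms on the quotient by $\mathcal N$.
Choose $L$ so large that $\langle W_L\rangle\ge(1-\delta/2)\overline W$.
There is a form-valued trigonometric polynomial $X(q)$ such that
\[
X(q)\le W_L(q)\quad\mbox{almost everywhere},\qquad \langle X\rangle\ge(1-\delta)\overline W .
\]
To construct it, multiply $W_L$ by a continuous periodic cutoff that vanishes near the cell boundaries and equals one outside a set of small area.
Then approximate the product uniformly by a Fej\'er mean, and subtract the approximation error times the identity.
Choose $s>0$ so that the Fourier coefficients of $X$ vanish at all lattice vectors of length at least $s$.
We call $T$ separated if its sites are at least $s$ apart.
Neither $L$ nor $s$ depends on $\eta$.

For a separated $T$ and any mode, put $J^i=(g_\alpha(r_i))_{|\alpha|\le m}$ and $J(q)=\sum_{i\in T}J^i\rme^{-\rmi q\cdot r_i}$.
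Then $F-J$ is the Fourier series of the data on the occupied sites, and
\begin{eqnarray}
S_m(O)+L\sum_{n<m}S_n(O)&=&\langle\|F(q)-J(q)\|_L^2\rangle\ \ge\ \langle X(q;J(q))\rangle\nonumber\\
&\ge&(1-\delta)\sum_{i\in T}\overline W(J^i).
\label{eq:sampling}
\end{eqnarray}
In the last step, the terms involving two different holes vanish by separation.

Suppose that $m\ge1$ and $\eta\le1$.
Split $A_j=B_j+R_j$, where $B_j[f]=|g(r_j)|^2$ is the term $n=0$ of \eref{eq:hermite}.
Equations \eref{eq:coercive} and \eref{eq:sampling} give
\begin{equation}
(1-\delta)\,c\,\eta^{2m}B_T\le R_O+L\eta^2A_O .
\label{eq:B}
\end{equation}
For small $\eta$ we also have
\begin{equation}
R_T\le C\eta^{2-2m}A_O .
\label{eq:R}
\end{equation}
To prove this, let $n_0+1$ be the largest number of points in any $Z(q)$.
For $1\le n\le n_0$, apply \eref{eq:sampling} and the second inequality of \eref{eq:coercive} to the derivatives of $g$ of order $n-1$, which are again band-limited.
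This bounds $S_n(T)$ by $C\sum_{n'\le n+m-1}S_{n'}(O)$, so that $\eta^{2n}S_n(T)\le C\eta^{2-2m}A_O$.

For $n>n_0$ we use interpolation on $Z(q)$.
The polynomial $\prod_{k'\ne k}(\xi-k')\cdot(k-k')/|k-k'|^2$ in $\xi$ equals one at $k$ and zero at the other points.
It has degree at most $n_0$ and bounded coefficients.
Hence each $b_k$ is a bounded combination of the $F_\alpha$ with $|\alpha|\le n_0$, and \eref{eq:tail} implies
\[
\sum_{n>n_0}\eta^{2n}S_n(\Lambda)\le C\eta^{2n_0+2}\sum_{n\le n_0}S_n(\Lambda)\le C\eta^2(A_O+B_T+R_T).
\]
We bound $B_T$ by \eref{eq:B} and absorb $C\eta^2R_T$ into the left-hand side of \eref{eq:R}, which proves that inequality.
Since \eref{eq:B} and \eref{eq:R} hold for every mode, they hold for the second-quantised operators in every state of light.

Next, we consider an arbitrary protocol.
We keep all reservoirs and measurement records, so that the joint state $|\Psi_T\rangle$ is pure.
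Protocols of unbounded duration are covered by truncation and a limit.
Let $T'=T\cup\{i\}$, with occupied set $O'=O\setminus\{i\}$.
The operations between exposures preserve the overlap of the two states.
During an exposure, the trace of the two-sided master equation~\cite{Molmer} gives
\begin{eqnarray}
\frac{\rmd}{\rmd t}\langle\Psi_T|\Psi_{T'}\rangle
&=&\langle\Psi_T|\Big[\hat A_{O'}-\frac{1+\rmi\Delta}{2}\hat A_{O'}-\frac{1-\rmi\Delta}{2}\hat A_O\Big]|\Psi_{T'}\rangle\nonumber\\
&=&-\frac{1-\rmi\Delta}{2}\,\langle\Psi_T|\hat A_i|\Psi_{T'}\rangle .
\label{eq:overlap}
\end{eqnarray}
The first term in the bracket comes from scattering by the atoms common to both configurations.
The overlap starts at one.
By the Helstrom bound, its modulus must end at or below $1-\theta$.
Let $\bar B_i(T)$ and $\bar R_i(T)$ be the expectations of $\hat B_i$ and $\hat R_i$ in $|\Psi_T\rangle$, integrated over the exposures.
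The Cauchy--Schwarz inequality gives
\begin{equation}
2\theta/w\le\sqrt{\bar B_i(T)\,\bar B_i(T')}+\sqrt{\bar R_i(T)\,\bar R_i(T')} .
\label{eq:pair}
\end{equation}

Finally, we sum over configurations.
Let $\Omega_h$ be the number of separated sets of $h$ holes in the window.
Let $\beta$ be the number of sites at distance less than $s$ from a given site, including that site, and assume $p<1/\beta$.
The number of separated pairs $T\subset T'$ of sizes $h-1$ and $h$ is
\begin{equation}
h\,\Omega_h\ge(M-\beta h)\,\Omega_{h-1}.
\label{eq:count}
\end{equation}
Let $u_h$ and $v_h$ be the averages of $\bar B_O(T)$ and $\bar R_O(T)$ over the separated sets of size $h$.
If the protocol has dose $\mathcal D/M$, then $u_h+v_h\le\mathcal D$ for $h\le pM$.

We sum \eref{eq:pair} over the pairs and apply the Cauchy--Schwarz inequality once more.
Site $i$ is occupied in configuration $T$ and is a hole in $T'$, so \eref{eq:B} and \eref{eq:R} apply to the latter.
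We obtain
\[
\frac{2\theta}{w}\,h\,\Omega_h\le\sqrt{\Omega_{h-1}\Omega_h}\left[\sqrt{\frac{u_{h-1}(v_h+L\eta^2\mathcal D)}{(1-\delta)\,c\,\eta^{2m}}}+C\eta^{1-m}\mathcal D\right].
\]
With \eref{eq:count}, this becomes
\[
\frac{2\theta}{w}\,\eta^m\sqrt{(1-\delta)\,c\,h(M-\beta h)}\le\frac{u_{h-1}+v_h}{2}+C\eta\,\mathcal D .
\]
We average over the $H=\lfloor\sqrt M\rfloor$ largest integers $h\le pM$.
The first term on the right then contributes at most $(H+1)\mathcal D/(2H)$.
Letting $M\to\infty$ gives
\begin{equation}
wD\ge\frac{4\theta\,\eta^m\sqrt{(1-\delta)\,c\,p\,(1-\beta p)}}{1+C\eta}.
\end{equation}
As $\delta$ was arbitrary, this proves \eref{eq:lower}.

For $m=0$, we apply \eref{eq:sampling} and the first inequality of \eref{eq:coercive} to each $g_\alpha$, and find $A_T\le CA_O$.
The same summation, without splitting $A_i$, gives $wD\ge\theta\sqrt{p(1-\beta p)}/C$ for $p<1/\beta$, independently of $\eta$.
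Thus, at fixed detuning, tight confinement drives the dose to zero if and only if $\mathrm{NA}\ge\lambda/\lambda_L$.

\section{Site-resolved imaging of rubidium atoms}
We evaluate the protocol for the parameters of~\cite{Yamamoto}, without expanding in $\eta$.
These are $\lambda_L=1064$~nm, $\lambda=780$~nm, and an in-plane trap frequency of $2\pi\times108$~kHz.
The zero-point width is 23.2~nm, so $\eta<0.138$.

Let $E$ be the part of the Brillouin zone inside the pupil, and let $\phi$ be its fraction of the zone area.
We use the mode $f(r)=\langle 1_E(q)\,\rme^{\rmi q\cdot r}\rangle$, which for $\phi=1$ is the hexagonal sampling function~\cite{Petersen}.
Parseval's identity gives $\sum_j|f(r_j+u)|^2=\phi$ for every $u$, and hence $A_\Lambda=\phi$.
The mean of $|q|^2$ over $E$ is at most $5/12$.
Jensen's inequality therefore gives $A_0\ge|g(0)|^2\ge\phi^2\exp(-5\eta^2/12)$, and
\begin{equation}
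\ell\le\phi^{-1}\exp(5\eta^2/12)-1<1.008/\phi-1 .
\end{equation}
For $\sqrt3/2\le Q\le1$, removing six circular segments from the pupil gives
\[
\phi=\frac{2Q^2}{3\sqrt3}\,[\pi-6(\chi-\sin\chi\cos\chi)],\qquad\cos\chi=\frac{\sqrt3}{2Q}.
\]
The design aperture $\mathrm{NA}=0.65$ of~\cite{Yamamoto} corresponds to $Q=0.887$ and $\phi>0.938$.
For $\mathrm{NA}=0.74$ we have $Q>1$ and $\phi=1$.
\Tref{tab:rb} lists the bounds that follow from \eref{eq:simple} for resonant light.

\begin{table}[ht]
\caption{\label{tab:rb}Upper bounds on the leakage, the error and the mean number of scattered probe photons for an ideal cavity. They hold for every configuration and cloud size.}
\begin{indented}
\item[]\begin{tabular}{@{}llllll}
\br
NA & $\ell$ & $N$ & Error per site & Photons per site & Photons per atom\\
\mr
0.65 & 0.075 & 4 & $3.2\times10^{-5}$ & 2.4 & 5.0\\
0.74 & 0.008 & 2 & $6.4\times10^{-5}$ & 0.37 & 0.73\\
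0.74 & 0.008 & 3 & $5.2\times10^{-7}$ & 0.55 & 1.1\\
\br
\end{tabular}
\end{indented}
\end{table}

A large reduction remains with laser light and lossy optics.
Take $\ell\le0.008$ and $\Delta=0$.
Let the output mirror contribute 0.05 to the linewidth, and let all other losses contribute another 0.05, which corresponds to a cooperativity of 20 with respect to those losses.
We detect only the transmitted light, with an efficiency of 50\% and no dark counts.
Choose a long coherent pulse whose time-integrated photon number in the atom-free cavity is 800.
The count is then Poissonian with mean $20/(1+10a)^2$, and $800a/(1+10a)^2$ photons are scattered.

The mean count exceeds 17.1 for a hole and is below 0.166 for an atom.
If we report a hole for four or more counts, the two error probabilities are at most
\[
\rme^{-17.1}\sum_{n=0}^{3}\frac{17.1^n}{n!}<4\times10^{-5}\qquad\mbox{and}\qquad\frac{0.166^4}{4!}<4\times10^{-5}.
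\]
Fewer than 6.7 photons are scattered per site in either case.

These errors concern the readout, whereas the fidelity in~\cite{Yamamoto} also includes hopping and loss.
There, a pinning failure of 3.7\% accompanied about 3900 photons, or $10^{-5}$ per photon.
If this ratio carried over to the present scheme, the combined error would remain below $10^{-4}$ in every row of \tref{tab:rb}.
This last estimate is an extrapolation and is not part of the proved result.

\section{Conclusion}
We have found the smallest photon scattering compatible with site-resolved imaging of a triangular lattice in the weak-coupling model.
Above the aperture $\lambda/\lambda_L$, it scales as $\eta^m/w$, with an integer exponent fixed by the geometry of the reciprocal lattice.
A passive cavity probed with single photons reaches this scaling.
For dilute holes and small error, entanglement and more elaborate control cannot improve even the leading prefactor.
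For $^{87}$Rb, the protocol gives a readout fidelity above 99.99\% with less than one scattered photon per atom, which fluorescence detection cannot achieve.

An experimental test requires a resonator with a shaped mode of high numerical aperture, whose linewidth and atom-induced rates lie below the trap frequency.
This goes beyond existing cavity microscopes~\cite{Shaw}, and the scanning time grows with the number of sites.
Mirror loss will also limit the gain from detuning.
Fast cavities, polarisation effects and collective scattering are outside our analysis, and the optimal prefactor at a finite density of holes remains open.

\end{document}
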